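\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1. \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\as}{\alpha_\star}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\ou}{\overline{u}}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks
\begin{document}
\title{Blow-up in arbitrary domains for a Keller-Segel system\\ with subcritical or critical flux limitation}
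\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Neumann problem for
\[
 \left\{ \begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\\[1mm]
 0=\Delta v-\mu+u, \qquad \mu:=\frac{1}{|\Omega|}\io u,
 \end{array}\right.
\]
is studied in an arbitrary smoothly bounded domain $\Omega\subset\R^n$, $n\ge3$, for functions $f$ modelled on $f(\xi)=(1+\xi)^{-\alpha}$ with $\alpha>0$. All solutions are known to be bounded if $\alpha>\as:=\frac{n-2}{2(n-1)}$, whereas the available blow-up results concern radial solutions in balls.

\smallskip\noindent
It is shown that for $\alpha=\as$, finite-time blow-up occurs in every domain and at every mass level larger than $\frac12|S^{n-1}|(\frac{n^2}{n-1})^{n-1}$, which is half the threshold known from the radial theory. For $\alpha<\as$, with the exception of a compact interval of exponents when $n\ge10$, self-similar blow-up occurs in every domain, at any prescribed interior point, and for an $L^1$-dense set of initial data. In particular, if $3\le n\le9$ then, whatever the domain, blow-up is possible if and only if $\alpha\le\as$.
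\end{abstract}

\section{Introduction}
This paper deals with singularity formation in the system
\begin{equation}\label{00}
 \left\{ \begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\\[1mm]
 0=\Delta v-\mu+u, \qquad \io v=0,\qquad \mu:=\frac{1}{|\Omega|}\io u,
 \end{array}\right.
\end{equation}
the model case being
\begin{equation}\label{pr}
 f(\xi)=(1+\xi)^{-\alpha},\qquad \xi\ge0,
\end{equation}
with $\alpha>0$. Here $u$ is the density of cells which secrete an attractant of concentration $v$. The choice $f\equiv1$ gives the J\"ager-Luckhaus version of the Keller-Segel model (\cite{KS}, \cite{JL}), and a decaying $f$ expresses that cells respond sublinearly to steep gradients (\cite{BBNS}, \cite{PVW}). Throughout, we let $n\ge3$, $\omega_n:=|S^{n-1}|$ and
\[
 \as:=\frac{n-2}{2(n-1)},\qquad m_c:=\omega_n\Big(\frac{n^2}{n-1}\Big)^{n-1}.
\]
Winkler proved that if $\alpha>\as$, then in any smoothly bounded domain all solutions of the Neumann problem for (\ref{00})-(\ref{pr}) are global and bounded (\cite[Proposition 1.2]{W}). He also proved that if $0<\alpha<\as$ and $\Omega$ is a ball, then suitably concentrated radial data lead to blow-up in finite time (\cite[Theorem 1.1]{W}). The case $\alpha=\as$ was left open there, with the suggestion that it might exhibit a critical mass.

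Much has since been learned about radial solutions. Blow-up for pure powers $f$ is due to Tello (\cite{T}) and Kohatsu (see the account in \cite{MWY}); for refinements and related systems see \cite{MVY}, \cite{ZengLi} and \cite{ZL}. For $\alpha=\as$, Zhang et al.\ obtained boundedness for small masses and radial blow-up for large masses, as reported in \cite[Section 1]{ZL}. For $f(\xi)=\xi^{-\as}$, Kohatsu and Senba (see again \cite{MWY}) found the steady states
\begin{equation}\label{U}
 U_\lambda(x):=\lambda^{-n}U\Big(\frac x\lambda\Big),\qquad
 U(x):=n\Big(\frac{n^2}{n-1}\Big)^{n-1}\Big(1+|x|^{\frac n{n-1}}\Big)^{-n},\qquad x\in\R^n,\ \lambda>0,
\end{equation}
which have mass $m_c$. Mao, Wang and Yan (\cite{MWY}) then showed that for this $f$, and with Dirichlet conditions on the signal, $m_c$ is the exact blow-up threshold for radial solutions in a ball.

\medskip\noindent
{\bf The difficulty of dispensing with symmetry.} \quad
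All these blow-up proofs pass to a scalar equation for the mass contained in concentric balls. When $f\equiv1$, nonradial solutions can be treated by moment arguments, which in planar domains give Nagai's boundary threshold $4\pi$ (\cite{N}). Such arguments rest on the antisymmetry of the force between two points, and this is destroyed by the factor $f(|\nabla v|^2)$. No Lyapunov functional seems to be available either. To our knowledge, it has therefore not been known for any $\alpha>0$ whether (\ref{00})-(\ref{pr}) has an unbounded solution in a general domain, and hence whether $\as$ is critical there at all.

\medskip\noindent
{\bf Main results.} \quad
In a bounded domain $\Omega\subset\R^n$ with smooth boundary, we consider
\begin{equation}\label{0}
 \left\{ \begin{array}{ll}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\qquad & x\in\Omega,\ t>0,\\[1mm]
 0=\Delta v-\mu+u,\qquad \io v=0, & x\in\Omega,\ t>0,\\[1mm]
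 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
where
\begin{equation}\label{init}
 u_0\in C^0(\bom)\quad\mbox{is nonnegative with}\quad u_0\not\equiv0,
\end{equation}
and where, with some $\alpha\in(0,\as]$ and $K_f>0$,
\begin{equation}\label{f}
 f\in C^2([0,\infty))\qquad\mbox{and}\qquad |f(\xi)-\xi^{-\alpha}|\le K_f\,\xi^{-\frac12}\quad\mbox{for all }\xi\ge1 .
\end{equation}
This covers (\ref{pr}). By $\tm$ we denote the maximal existence time from Proposition \ref{prop_loc} below. Our first result concerns exponents below $\as$.

\begin{theo}\label{theoA}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and assume (\ref{f}) with some $\alpha\in(0,\as)$. If $n\ge10$, suppose moreover that
\begin{equation}\label{gap}
 \alpha\notin[\alpha_-,\alpha_+],\qquad\mbox{where}\qquad \alpha_\pm:=\frac{n+2\pm\sqrt{(n-2)(n-10)}}{4(n-1)}\in(0,\as).
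\end{equation}
Let $\gamma:=\frac{2-2\alpha}{1-2\alpha}\in(2,n)$. Then there is a positive radial function $\Psi\in C^1(\R^n)$ with the following property. Let $x_0\in\Omega$, $p\in[1,\frac n\gamma)$ and $\eps>0$, and let $u_\star$ satisfy (\ref{init}). For each sufficiently small $T>0$ there exists $u_0$ fulfilling (\ref{init}) and
\[
 \io u_0=\io u_\star,\qquad \|u_0-u_\star\|_{L^p(\Omega)}<\eps,
\]
such that $\tm=T$, that $u$ remains bounded outside each neighborhood of $x_0$, and that
\begin{equation}\label{asym}
 \sup_{x\in\Omega}\Big|(T-t)^{\frac\gamma2}u(x,t)-\Psi\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\to0\qquad\mbox{as }t\nearrow T.
\end{equation}
\end{theo}

At the critical exponent no restriction on the dimension is needed. Here we concentrate the data at a boundary point, which halves the required mass.

\begin{theo}\label{theoB}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and assume (\ref{f}) with $\alpha=\as$. Let $x_0\in\pO$ and $M>0$. Then for each sufficiently small $\delta>0$ there is $\lambda_\star>0$ such that whenever
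\begin{equation}\label{dataB}
 u_0=u_\star+(1+\delta)\,U_{\lambda_0}(\cdot-x_0)
 \qquad\mbox{with}\quad 0<\lambda_0<\lambda_\star,\quad u_\star\ge0,\quad \|u_\star\|_{W^{1,\infty}(\Omega)}\le M,
\end{equation}
the solution of (\ref{0}) blows up at a time $\tm\le\lambda_0^{3/(n+1)}$. In particular, for each $m>\frac{m_c}2$ there is a positive $u_0$ with $\io u_0=m$ such that all initial data in a $W^{1,\infty}(\Omega)$-neighborhood of $u_0$ lead to finite-time blow-up.
\end{theo}

For $n=2$ the number $\frac{m_c}2$ would be $4\pi$. Together with the boundedness result from \cite{W} quoted above, the two theorems yield the following.

\begin{cor}
Let $n\ge3$, let $\Omega\subset\R^n$ be any bounded domain with smooth boundary, and let $f$ be given by (\ref{pr}). Then the set of all $\alpha>0$ for which (\ref{0}) has a solution blowing up in finite time has the largest element $\as$. If $n\le9$, this set equals $(0,\as]$.
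\end{cor}

In \cite{W} only a lower bound on $f$ is required. For radial solutions this is also all that the last step of our proof needs, and we record the outcome, which is close to the radial results cited above.

\begin{prop}\label{prop_rad}
Let $n\ge3$, $\Omega=B_R(0)$, and let $f\in C^2([0,\infty))$ satisfy $k_f:=\liminf_{\xi\to\infty}\xi^{\as}f(\xi)\in(0,\infty]$. If $m\ge m_0>k_f^{1-n}m_c$, then there is $R_0\in(0,R)$ such that $\tm<\infty$ for all radial $u_0$ fulfilling (\ref{init}), $\io u_0=m$ and $\int_{B_{R_0}(0)}u_0\ge m_0$.
\end{prop}

\noindent{\bf Remark.} \quad
The case $k_f=\infty$, $m_0=\frac m2$ contains \cite[Theorem 1.1]{W}, without the condition imposed there on the averages of $u_0$ over all concentric balls.

\medskip
Some lower bound on the mass is necessary in Theorem \ref{theoB}. For (\ref{pr}) this is among the results of Zhang et al.; we include a short proof.

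\begin{prop}\label{prop_small}
For $\Omega$ and $f$ as in Theorem \ref{theoB} there is $m_1>0$ such that the solution of (\ref{0}) is global and bounded whenever (\ref{init}) holds and $\io u_0<m_1$.
\end{prop}

Theorem \ref{theoA} is proved in Section \ref{sect3}. We construct a self-similar profile by shooting, and then control its finitely many unstable directions by a degree argument. The latter strategy goes back to \cite{BK} and \cite{MZ}; for $f\equiv1$ in the whole space see \cite{CZ} and \cite{LZ1}. Theorem \ref{theoB} is proved in Section \ref{sect4}. We show that the solution stays so close to a radial function around a moving boundary point that a radial moment argument still applies. This closeness is derived by compactness from a Liouville theorem, in a manner familiar from gluing constructions such as \cite{DPDMW}. The Liouville theorem, which says that $U$ has no nonradial instability, is the main new ingredient. As in the analysis of a different profile for $f\equiv1$ in \cite{LZ2}, the delicate part concerns the first spherical harmonics, where the translations have to be factored out.

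Two questions remain unanswered. We cannot treat the exponents excluded by (\ref{gap}) in general domains; that condition is used only to construct $\Psi$, and we do not know whether such a profile exists without it. Moreover, for $\alpha=\as$ we show that the infimum of all masses admitting blow-up lies in $(0,\frac{m_c}2]$, but not that it equals $\frac{m_c}2$.

\section{Local existence and a localized estimate}
We take the following from \cite[Proposition 2.1]{W}. Positivity and continuous dependence are the usual consequences of the maximum principle and of Gronwall's lemma.

\begin{prop}\label{prop_loc}
Let $f\in C^2([0,\infty))$ and assume (\ref{init}). Then (\ref{0}) has a unique maximal classical solution $(u,v)$, with $0\le u\in C^0(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm))$. It conserves $\io u$, and if $\tm<\infty$ then $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$. Positivity and radial symmetry are inherited from $u_0$, and on compact subintervals of $[0,\tm)$ the function $u$ depends continuously on $u_0$ in the uniform norm.
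\end{prop}

We write $B_r:=B_r(0)$, $r=|x|$, $D:=r\partial_r$ and $\jx:=1+|x|$, and $\simeq$ stands for a two-sided bound with positive constants. Let
\[
 \theta:=1-2\alpha,\quad g(p):=f(|p|^2)p,\quad G(p):=|p|^{\theta-1}p,\quad
 \K\phi(x):=-\frac1{\omega_n}\int_{\R^n}\frac{x-y}{|x-y|^n}\phi(y)\,dy .
\]
Then (\ref{f}) says that $g-G$ is bounded on $\R^n$. Distinguishing the cases $|k|\le\frac{|p|}2$ and $|k|>\frac{|p|}2$, one finds that for $p\ne0$,
\begin{align}
 |G(p+k)-G(p)|&\le C\min\big\{|k|^\theta,\ |p|^{\theta-1}|k|\big\},\label{G1}\\
 |G(p+k)-G(p)-G'(p)k|&\le C|p|^{\frac\theta2-1}|k|^{1+\frac\theta2}.\label{G2}
\end{align}
The standard gradient bounds for the Neumann Green function and the Neumann heat kernel give
\begin{equation}\label{green}
 |\nabla v(x,t)|\le C\io|x-y|^{1-n}u(y,t)\,dy
\end{equation}
and, for vector fields with $F\cdot\nu=0$ on $\pO$,
\begin{equation}\label{heat}
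 \|e^{t\Delta}\nabla\cdot F\|_{L^\infty(\Omega)}\le Ct^{-\frac12}\|F\|_{L^\infty(\Omega)},\qquad 0<t\le1 .
\end{equation}
In both constructions, the solution will be controlled away from the singularity as follows.

\begin{lem}\label{lem_loc}
There is $C=C(\Omega)$ such that if $d>0$ and $\zeta\in C^2(\bom;[0,1])$ satisfy $\frac{\partial\zeta}{\partial\nu}=0$ and $d|\nabla\zeta|+d^2|\Delta\zeta|\le1$, then for $t<\min\{1,\tm\}$,
\[
 \|\zeta u(\cdot,t)\|_{L^\infty}\le\|\zeta u_0\|_{L^\infty}
 +C\int_0^t\Big((t-s)^{-\frac12}+\frac1d\Big)\Big\|\Big(\frac1d+|g(\nabla v)|\Big)u(\cdot,s)\Big\|_{L^\infty({\rm supp}\,\zeta)}ds .
\]
\end{lem}
\proof
Apply Duhamel's formula and (\ref{heat}) to
\begin{equation}\label{cut}
 (\zeta u)_t=\Delta(\zeta u)-\nabla\cdot\big(\zeta ug(\nabla v)+2u\nabla\zeta\big)+u\Delta\zeta+ug(\nabla v)\cdot\nabla\zeta .
\end{equation}
\qed

\section{Self-similar blow-up when $\alpha<\as$. Proof of Theorem \ref{theoA}}\label{sect3}
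\subsection{A backward self-similar profile. The role of condition (\ref{gap})}
In this section the hypotheses of Theorem \ref{theoA} are in force. Thus $\frac1{n-1}<\theta<1$, $\gamma=1+\frac1\theta$ and $\beta:=n-\gamma>0$. The inequality
\begin{equation}\label{gap2}
 (1-\theta)\beta<4
\end{equation}
is equivalent to $2(n-1)\alpha^2-(n+2)\alpha+2>0$. This polynomial has discriminant $(n-2)(n-10)$, so (\ref{gap2}) always holds if $n\le9$, and it is the same as (\ref{gap}) if $n\ge10$.

\begin{lem}\label{lem_prof}
There is a radial $\Psi\in C^1(\R^n)$ with
\begin{equation}\label{prof}
 \Psi\simeq\jx^{-\gamma}\qquad\mbox{and}\qquad|\K\Psi|\simeq|x|\jx^{-\gamma}
\end{equation}
such that $\psi(x,t):=(1-t)^{-\gamma/2}\Psi(x/\sqrt{1-t})$ is a weak solution of $\psi_t=\Delta\psi-\nabla\cdot(\psi G(\K\psi))$ for $t<1$.
\end{lem}
\proof
For radial $\Psi$ we have $\K\Psi=-xF$ with $F(r):=r^{-n}\int_0^rs^{n-1}\Psi\,ds$. After an integration over $B_r$, the equation for $\psi$ becomes
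\begin{equation}\label{ode}
 \Psi'=-(rF)^\theta\Psi+\eps r(\Psi-\beta F)
\end{equation}
with $\eps=\frac12$. Replacing $\Psi$ by $L^\gamma\Psi(L\,\cdot)$ turns $\eps$ into $\eps L^2$, so any $\eps>0$ will do. We fix $\Psi(0)=1$ and regard $\eps\ge0$ as a parameter. The contraction principle gives a local solution depending continuously on $\eps$. The functions $h:=r(rF)^\theta$, $z:=\Psi/F$, $q:=z-\beta$ and $p:=Dq$ satisfy
\begin{gather}
 Dh=\theta hq,\qquad Dq=z(\gamma-q-h)+\eps r^2q,\label{hq}\\
 Dp=(\gamma-q-h-z+\eps r^2)\,p+q\,(2\eps r^2-\theta hz).\label{p}
\end{gather}
As $r\to0$ we have $q\to\gamma$, $p\to0$ and $r^{-1-\theta}h\to n^{-\theta}$. The coefficient of $p$ in (\ref{p}) thus tends to $-n$, and the last term is negative for small $r$ because $\theta<1$. Hence $p<0$ near $r=0$, locally uniformly in $\eps$.

Let $(0,r(\eps))$ be the maximal interval on which the solution exists with $q>0$. Let $\mathcal B$ be the set of all $\eps\ge0$ for which $p$ is positive somewhere in this interval. Then $\mathcal B$ is open, and $0\notin\mathcal B$ by (\ref{p}).

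\smallskip\noindent
{\it Step 1: Parameters outside $\mathcal B$.} If $\eps\notin\mathcal B$, then $q\le\gamma$ and hence $h\le r^{1+\theta}$ on $(0,r(\eps))$. Moreover $p<0$ there. Indeed, a zero of $p$ would be a local maximum, so that (\ref{p}) would give first $2\eps r^2=\theta hz$ and then $D^2p=\theta hzq(2-\theta q)$, which is positive since $\theta q\le1+\theta<2$. By (\ref{hq}) it follows that
\begin{equation}\label{qb}
 \eps r^2q<z(q+h-\gamma)\le nh\qquad\mbox{on }(0,r(\eps)).
\end{equation}
If $r(\eps)<\infty$, the solution extends beyond $r(\eps)$, where $q=0$. At this point $p\neq0$, since $(h,q)\equiv(\gamma,0)$ solves (\ref{hq}). By continuous dependence we conclude:
\begin{equation}\label{open}
 \mbox{if $\eps\notin\mathcal B$ and $r(\eps)<\infty$, then $\eps\notin\overline{\mathcal B}$.}
\end{equation}
{\it Step 2: Large $\eps$ belong to $\mathcal B$.} Define $r_1$ by $r_1^{1+\theta}=\frac\gamma2$. If $\eps\notin\mathcal B$, then (\ref{qb}) shows that $q>\gamma-h\ge\frac\gamma2$ up to $r_1$, and then that $\eps r_1^2\le n$.

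\smallskip\noindent
{\it Step 3: Small $\eps$ do not belong to $\mathcal B$.} By (\ref{open}) we may assume that $r(0)=\infty$. For $\eps=0$, the monotonicity of $q$ and $h$ and (\ref{hq}) then force $(h,q)\to(\gamma,0)$ as $r\to\infty$. For any $\eps$, the function $\eta:=-p/q$ solves
\[
 D\eta=\Pi(\eta,h,q)+\eps r^2(\eta-2),\qquad \Pi(\eta,h,q):=\eta^2-(\beta+2q+h-\gamma)\eta+\theta h(\beta+q).
\]
By (\ref{gap2}), $\Pi(\eta,\gamma,0)=\eta^2-\beta\eta+(1+\theta)\beta$ is a proper convex combination of $\eta^2$ and $(2-\eta)(\frac{2+2\theta}{1-\theta}-\eta)$, and hence positive on $[0,2]$. So there is $d>0$ such that $\Pi\ge d$ for $\eta\in[0,2]$ and $|h-\gamma|+|q|\le d$. For $\eps=0$ we thus have $\eta>2$ for all large $r$, and we can fix $r_2$ such that
\[
 \eta(r_2)>2\qquad\mbox{and}\qquad q(r_2)+\big|h(r_2)e^{s\theta q(r_2)/2}-\gamma\big|<d\quad\mbox{for }s\in[0,1].
\]
These inequalities persist for small $\eps>0$, as does the property $p<0<q$ on $(0,r_2]$. As long as $\eta\ge2$ beyond $r_2$, we have $q\le q(r_2)(r_2/r)^2$ and hence $h(r_2)\le h\le h(r_2)e^{\theta q(r_2)/2}$. Therefore $D\eta\ge d$ at a first point where $\eta=2$, which is impossible. Thus $p<0$ up to $r(\eps)$.

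\smallskip\noindent
{\it Step 4: Conclusion.} The number $\eps:=\inf\mathcal B$ is positive and finite, and it lies in $\overline{\mathcal B}\setminus\mathcal B$. By (\ref{open}), $r(\eps)=\infty$. From (\ref{qb}) we obtain $q\le Cr^{\theta-1}$, so that $h$ increases to a finite limit. Since $F=h^{1/\theta}r^{-\gamma}$ and $\Psi=zF$ with $\beta\le z\le n$, this proves (\ref{prof}).
\qed

\subsection{The linearized flow over one dyadic scale}
Let $a:=\gamma-\frac14\in(1,n)$. Let $X$ be the space of all $\phi\in C^0(\R^n)$ with $\jx^a\phi\to0$ at infinity, normed by $\|\phi\|:=\sup\jx^a|\phi|$. We fix $q\in(n,\frac{n}{1-\theta/2})$ and put $\|F\|_Y:=\sup_x\jx^a\|F\|_{L^q(B_1(x))}$. The explicit kernels on $\R^n$ show that for $0<t\le1$,
\begin{equation}\label{XY}
 |\K\phi|\le C\|\phi\|\jx^{1-a},\qquad \|e^{t\Delta}\phi\|\le C\|\phi\|,\qquad
 \|e^{t\Delta}\nabla\cdot F\|\le Ct^{-\frac12-\frac n{2q}}\|F\|_Y .
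\end{equation}
For $0\le t\le\frac34$ we expand the flux around $\psi$ by writing
\[
 (\psi+\phi)G(\K\psi+\K\phi)=\psi G(\K\psi)+\mathcal F\phi+\mathcal R(\phi),\qquad
 \mathcal F\phi:=\phi\,G(\K\psi)+\psi\,G'(\K\psi)\K\phi .
\]
Since $(\gamma-1)\theta=1$, it follows from (\ref{prof}), (\ref{G1}) and (\ref{G2}) that
\begin{equation}\label{FR}
 |\mathcal F\phi|\le C\|\phi\|\jx^{-a-1}(1+|x|^{\theta-1}),\qquad
 \|\mathcal R(\phi)\|_Y\le C\big(\|\phi\|^{1+\frac\theta2}+\|\phi\|^{1+\theta}\big),
\end{equation}
where we used that $|x|^{\frac\theta2-1}\in L^q(B_1)$. So for $\phi_0\in X$ the problem $\phi_t=\Delta\phi-\nabla\cdot\mathcal F\phi$, $\phi(\cdot,0)=\phi_0$, has a unique mild solution in $C^0([0,\frac34];X)$, and
\[
 (S\phi_0)(x):=2^{-\gamma}\phi\big(\tfrac x2,\tfrac34\big)
\]
defines a bounded operator on $X$. We need no information on its eigenvalues beyond the following.

\begin{lem}\label{lem_split}
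There are $\kappa,d\in(0,\frac14)$, an $S$-invariant splitting $X=X^+\oplus X^-$ with $\dim X^+<\infty$, and an equivalent norm with $|\phi|_*=\max\{|\phi^+|_*,|\phi^-|_*\}$, such that $\mathcal S:=2^\kappa S$ satisfies
\[
 |\mathcal S\phi^+|_*\ge(1+2d)|\phi^+|_*\qquad\mbox{and}\qquad|\mathcal S\phi^-|_*\le(1-2d)|\phi^-|_* .
\]
\end{lem}
\proof
For $\|\phi_0\|\le1$, (\ref{FR}) shows that the Duhamel term in $\phi(\cdot,\frac34)$ is bounded by $C\jx^{-a-1}$ and, as $q>n$, bounded in a H\"older space. It hence depends compactly on $\phi_0$. So does $e^{\frac34\Delta}(\chi\phi_0)$ if $\chi\in C_0^\infty(\R^n;[0,1])$ equals $1$ on $B_R$. The remaining part of $S$ has norm at most
\[
 \sup_x\,2^{-\gamma}\jx^a\Big(e^{\frac34\Delta}\big({\bf 1}_{\R^n\setminus B_R}\langle\cdot\rangle^{-a}\big)\Big)\big(\tfrac x2\big),
\]
which tends to $2^{a-\gamma}=2^{-1/4}$ as $R\to\infty$. Outside the closed disk of radius $2^{-1/4}$, the spectrum of $S$ therefore consists of isolated eigenvalues of finite multiplicity. We choose $\kappa$ such that none of them has modulus $2^{-\kappa}$, and take the associated spectral splitting with adapted norms.
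\qed

\subsection{Selection of initial data. Proof of Theorem \ref{theoA}}
We may assume that $x_0=0$. As $C_0^\infty(\R^n)$ is dense in $X$, it contains a subspace $Z$ such that $b\mapsto b^+$ maps $Z$ bijectively onto $X^+$, and $|b^-|_*\le\frac14|b^+|_*$ on $Z$. Let $\overline{B_{4\rho}}\subset\Omega$, and let $\zeta\in C_0^\infty(B_{3\rho};[0,1])$ equal $1$ on $B_{2\rho}$. For $T\in(0,1)$ we put
\[
 L(t):=\sqrt{T-t},\qquad L_k:=2^{-k}\sqrt T,\qquad t_k:=T-L_k^2,
\]
and for $b\in Z$ with $|b^+|_*\le2$ we consider
\[
 u_0(x):=c_b\,u_\star(x)+\zeta(x)L_0^{-\gamma}\big(\Psi+L_0^\kappa b\big)(x/L_0),
\]
where $c_b$ is determined by $\io u_0=\io u_\star$. For small $T$ the second summand lies between $0$ and $C|x|^{-\gamma}{\bf 1}_{B_{3\rho}}$, with $C$ independent of $\rho$. Since $p\gamma<n$, we can thus fix $\rho$ so small that $c_b\in(0,1)$ and $\|u_0-u_\star\|_{L^p(\Omega)}<\eps$. From now on constants may depend on $\rho$, but not on $T$, $b$ or $k$. Whenever $t_k<\tm$, we let
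\[
 \phi_k:=L_k^{-\kappa}\Big(L_k^\gamma\,(\zeta u)(L_k\,\cdot,t_k)-\Psi\Big)\in X .
\]
By (\ref{prof}) and the choice of $a$,
\begin{equation}\label{phi0}
 \|\phi_0-b\|\le CL_0^{\frac14-\kappa}.
\end{equation}
The next lemma says that $(\phi_k)$ is an approximate orbit of $\mathcal S$.

\begin{lem}\label{lem_step}
Let $T$ be sufficiently small. If $t_k<\tm$ and $|\phi_j|_*\le1$ for all $j\le k$, then $t_{k+1}<\tm$ and $|\phi_{k+1}-\mathcal S\phi_k|_*\le d$. Moreover, for $t\le t_{k+1}$ and $s\in(0,\rho]$,
\begin{equation}\label{step}
 \big\|L(t)^\gamma(\zeta u)(L(t)\,\cdot,t)-\Psi\big\|\le CL(t)^\kappa
 \qquad\mbox{and}\qquad
 \sup_{\Omega\setminus B_{2s}}u(\cdot,t)\le\sup_{\Omega\setminus B_s}u_0+C(s)T^{\frac14}.
\end{equation}
\end{lem}
\proof
Let $t^*\le\min\{t_{k+1},\tm\}$ be maximal such that on $[0,t^*)$ the first left-hand side in (\ref{step}) is at most $1$, and $u\le1+\sup_{\Omega\setminus B_\rho}u_0$ outside $B_{2\rho}$. On this interval $u\le CL(t)^{-1/4}|x|^{-a}$ in $\Omega$. By (\ref{green}), $u+|g(\nabla v)|\le C(s)(T-t)^{-1/8}$ outside $B_s$, and Lemma \ref{lem_loc} gives the second inequality in (\ref{step}) on $[0,t^*)$.

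In $B_{4\rho}$, the field $\nabla v-\K(\zeta u)$ is bounded in $L^1$, and it is the gradient of a function with bounded Laplacian. It is therefore bounded in $B_{3\rho}$, so that $g(\nabla v)=G(\K(\zeta u))+O(1)$ there by (\ref{G1}). For $j\le k$ we now rescale (\ref{cut}). The function
\[
 \phi(y,\tau):=L_j^\gamma(\zeta u)(L_jy,t_j+L_j^2\tau)-\psi(y,\tau),\qquad 0\le\tau\le\tfrac34,\quad t_j+L_j^2\tau<t^*,
\]
is bounded in $X$, starts from $L_j^\kappa\phi_j$, and solves
\[
 \phi_\tau=\Delta\phi-\nabla\cdot\big(\mathcal F\phi+\mathcal R(\phi)+E_1\big)+E_2\qquad\mbox{with}\quad\|E_1\|_Y+\|E_2\|\le CL_j .
\]
Indeed, the bounded error in the drift gains a factor $L_j$, and the terms containing derivatives of $\zeta$ are $O(L_j^{\gamma+1})$ and supported in $B_{3\rho/L_j}$. By (\ref{XY}), (\ref{FR}) and the singular Gronwall lemma we first obtain $\|\phi\|\le CL_j^\kappa$, which is the first inequality in (\ref{step}). For small $T$ both conditions defining $t^*$ are thereby improved, and $u$ is bounded up to $t^*$. Hence $t^*=t_{k+1}<\tm$.

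A second application of Gronwall's lemma shows that $\phi$ differs from the linear evolution of $L_j^\kappa\phi_j$ by $O(L_j^{\kappa(1+\theta/2)})$. Since $2^{-\gamma}\psi(\frac x2,\frac34)=\Psi(x)$, this gives $\|\phi_{k+1}-\mathcal S\phi_k\|\le CL_0^{\kappa\theta/2}$.
\qed

It remains to choose $b$ so that the lemma applies for all $k$.

\medskip
\proofof{Theorem \ref{theoA}}
Let $T$ be so small that Lemma \ref{lem_step} holds and that $|\phi_0-b|_*\le\frac12$, see (\ref{phi0}). Then $|\phi_0^-|_*\le1$, and by Lemmas \ref{lem_split} and \ref{lem_step} the bound $|\phi_k^-|_*\le1$ propagates as long as $|\phi_k^+|_*\le1$. If $X^+=\{0\}$ we take $b=0$. Otherwise we identify $Z$ with $X^+$ and define
\[
 O_0:=\{b:\ |b^+|_*<2,\ |\phi_0^+|_*<1\},\qquad O_{k+1}:=\{b\in O_k:\ |\phi_{k+1}^+|_*<1\}.
\]
We claim that $|\phi_k^+|_*=1$ on $\partial O_k$ and that $\deg(\phi_k^+,O_k,0)\ne0$. For $k=0$ this follows from $|\phi_0-b|_*\le\frac12$. Suppose that it holds for $k$. Then $\phi_{k+1}$ is defined and continuous on $\overline{O_k}$, and on $\partial O_k$ the segment joining $\mathcal S\phi_k^+$ and $\phi_{k+1}^+$ avoids the closed unit ball. Hence $\overline{O_{k+1}}\subset O_k$, and by excision and homotopy,
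\[
 \deg(\phi_{k+1}^+,O_{k+1},0)=\deg(\mathcal S\phi_k^+,O_k,0)=\pm\deg(\phi_k^+,O_k,0).
\]
This proves the claim. The nested compact sets $\overline{O_k}$ are thus nonempty and have a common point $b$. For this $b$, (\ref{step}) holds on $[0,T)$. This implies (\ref{asym}), hence $\tm=T$, and also the boundedness of $u$ away from the origin.
\qed

\section{Blow-up of boundary-concentrated data when $\alpha=\as$. Proof of Theorem \ref{theoB}}\label{sect4}
From now on $\theta=\frac1{n-1}\le\frac12$. We abbreviate
\[
 n':=\frac n{n-1}=1+\theta,\qquad N:=nn'=n+1+\theta,\qquad w_c:=N^{n-1}=\frac{m_c}{\omega_n},\qquad \sigma:=\frac{r^{n'}}{1+r^{n'}} .
\]
Then $D\sigma=n'\sigma(1-\sigma)$, and the function in (\ref{U}) satisfies
\begin{equation}\label{bub}
 U=nw_c(1-\sigma)^n,\qquad W(r):=\int_0^rs^{n-1}U\,ds=w_c\sigma^{n-1},\qquad G(\K U)=-N\sigma\frac x{r^2}=\nabla\ln U .
\end{equation}
For a function $w=w(r,t)\ge0$ we put
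\[
 J:=rw_r-\Phi(w),\qquad \Phi(w):=nw-\frac{w^{n'}}{n'},\qquad\mbox{so that}\qquad
 \frac{J_r}r=w_{rr}-\frac{n-1}rw_r+\frac{w^\theta w_r}r .
\]
Note that $DW=\Phi(W)$, and that $\Phi$ is concave with zeros $0$ and $w_c$.

\subsection{A moment argument that tolerates errors. Proof of Proposition \ref{prop_rad}}
The equation $w_t=J_r/r$ underlies the blow-up proof in \cite{MWY}. A Gaussian weight and Jensen's inequality, used as in \cite{Kap}, localize that argument without loss in the constant.

\begin{lem}\label{lem_mom}
Let $\delta>0$ and $L>0$. If $\rho>0$ is sufficiently small, there is no function $w$ on $[0,\rho]\times[0,\rho^3]$ with the following properties: $w$ and $w_r$ are continuous, $w(0,\cdot)=0$, $w_r\ge0$, $w\le L$, $w(\rho^3,0)\ge(1+\frac\delta2)w_c$, and in the sense of distributions
\[
 w_t\ge\frac{J_r}r+E,\qquad\mbox{where}\quad\int_0^t\!\int_{s/2}^s|E|\le L\rho^{-\frac12}(t+s^2)\quad\mbox{for all }s\le\rho,\ t\le\rho^3 .
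\]
\end{lem}
\proof
Let $l:=\rho^2$, $\chi(r):=e^{-r^2/l^2}-e^{-\rho^2/l^2}$ and $y(t):=\frac2{l^2}\int_0^\rho r\chi w\,dr\le L$. For small $\rho$ we have $y(0)\ge(1+\frac\delta3)w_c$. Testing by $r\chi$, and summing the bound for $E$ over $s=2^{-i}\rho$, we find that
\[
 y(t)\ge y(0)+\frac2{l^2}\int_0^t\!\int_0^\rho J\,|\chi'|-CL\rho^{-\frac12}l\Big(1+\frac t{l^2}\Big).
\]
Here $J\ge-\Phi(w)$, the measure $|\chi'|dr$ has mass at most $1$, and $\int w|\chi'|\ge y$. As long as $y\ge(1+\frac\delta4)w_c$, Jensen's inequality and $\Phi(0)=0$ therefore give $\int J|\chi'|\ge c:=-\Phi((1+\frac\delta4)w_c)>0$. For small $\rho$ we then have $y(t)\ge y(0)-CL\rho^{3/2}+ct/l^2$. So the lower bound on $y$ persists, and $y(\rho^3)\ge c/\rho>L$, a contradiction.
\qed

\proofof{Proposition \ref{prop_rad}}
Pick $k\in(0,k_f)$ with $k^{n-1}m_0>m_c$. After multiplying $u$ and $v$ by $k^{n-1}$, we may assume that $k_f>1$ and $m_0>m_c$. Then $f(s^2)s\ge s_+^\theta-C$ for $s\ge-\frac{\mu R}n$. With $w:=\int_0^rs^{n-1}u\,ds$ we have $-v_r=r^{1-n}w-\frac{\mu r}n$, and hence $w_t\ge J_r/r-Cw_r$. Lemma \ref{lem_mom} shows that $\tm\le\rho^3$ if $R_0:=\rho^3$ with $\rho$ small.
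\qed

\subsection{A Liouville theorem for nonradial perturbations of $U$}
The linearization at $U$ is
\[
 \mathcal L\phi:=\Delta\phi-\nabla\cdot\big(\phi\,G(\K U)+U\,G'(\K U)\K\phi\big),
\]
and $\mathcal L\partial_iU=0$ by translation invariance. We shall treat each spherical harmonic by the following principle, in which nonlocal terms are estimated by their absolute values.

\begin{lem}\label{lem_max}
Let $c,c_0\in C^\infty((0,\infty))$. Let $\mathcal I$ and $\mathcal I^+$ be integral operators such that $\mathcal I^+$ has a nonnegative kernel and $|\mathcal I\xi|\le\mathcal I^+|\xi|$. Suppose that $Z>0$ is smooth and that
\[
 \mathcal N^+Z:=D^2Z+cDZ+c_0Z+\mathcal I^+Z
\]
is continuous and negative on $(0,\infty)$. Let $\xi$ be a continuous weak solution of $r^2\xi_t=D^2\xi+cD\xi+c_0\xi+\mathcal I\xi$ for $r>0$, $t\le0$, such that $\xi/Z$ is bounded and tends to $0$ as $r\to0$ and as $r\to\infty$, uniformly in $t$. Then $\xi\equiv0$.
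\end{lem}
\proof
Otherwise we may assume that $\sup|\xi|/Z=1$, and choose $[r_1,r_2]$ outside of whose interior $|\xi|\le\frac Z2$. On $[r_1,r_2]$ the nonnegative functions $z:=1\mp\xi/Z$ satisfy $r^2z_t\ge D^2z+c_1Dz+c_2z+\eps$ with bounded $c_1,c_2$ and some $\eps>0$. Comparison with $\eps'(t-t_0+1)$ on $[t_0-1,t_0]$ gives $z(\cdot,t_0)\ge\eps'$, where $\eps'>0$ is independent of $t_0$. This contradicts $\sup|\xi|/Z=1$.
\qed

The task is now to find suitable variables and supersolutions.

\begin{lem}\label{lem_liou}
Let $\phi$ be continuous on $\R^n\times(-\infty,0]$, with $|\phi|\le C\jx^{1-n}$ and with mean zero on each sphere $\partial B_r$. Suppose that $\phi_t=\mathcal L\phi+V(t)\cdot\nabla U$ in the sense of distributions, where $V$ is bounded. Then $\phi(\cdot,t)\in{\rm span}\{\partial_1U,\dots,\partial_nU\}$ for all $t$.
\end{lem}
\proof
{\it Step 1: The equation for one harmonic.} Let $H$ be a spherical harmonic of degree $\ell\ge1$, let $\Lambda:=\ell(\ell+n-2)$, and write
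\[
 \int_{S^{n-1}}\phi(r\omega,t)H(\omega)\,d\omega=|U_r(r)|\,\xi(r,t),\qquad\mbox{so that}\qquad|\xi|\le C(r^{-\theta}+r^{3+\theta}).
\]
With $\epsilon_\ell:=\frac n{2\ell+n-2}$ we introduce
\[
 I_\ell\xi:=\frac{\epsilon_\ell}{\sigma^n}\int_0^r\Big(\frac sr\Big)^{\ell-1}\xi\;d(\sigma^n),\qquad
 O_\ell\xi:=\frac{\epsilon_\ell}{(1-\sigma)^n}\int_r^\infty\Big(\frac rs\Big)^{\ell-1}\xi\;d\big(-(1-\sigma)^n\big),
\]
and note that $I_\ell1\le\epsilon_\ell$ and $O_\ell1\le\epsilon_\ell$, with equality if $\ell=1$. By (\ref{bub}), the $H$-component of the potential of $\K\phi$ is $h=h^i+h^o$, where
\begin{align*}
 h^i&=\frac{r^{2-n-\ell}}{2\ell+n-2}\int_0^rs^{n-1+\ell}|U_r|\xi\,ds=r^{1-n}W\sigma I_\ell\xi,\\
 h^o&=\frac{r^{\ell}}{2\ell+n-2}\int_r^\infty s^{1-\ell}|U_r|\xi\,ds=r^{1-n}W(1-\sigma)O_\ell\xi,
\end{align*}
and $Dh=-(\ell+n-2)h^i+\ell h^o$. In this proof we write
\[
 X:=n'\sigma,\qquad Y:=n'(1-\sigma),\qquad\kappa:=1-\theta+2X\in(0,\tfrac72),\qquad\mbox{so that}\quad DX=XY .
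\]
The matrix $UG'(\K U)$ acts as $\theta\mathfrak a$ on radial vectors and as $\mathfrak a$ on tangential vectors, where $\mathfrak a:=r^{n-1}|U_r|/W=nN\sigma(1-\sigma)r^{-2}$ satisfies $D\mathfrak a=-\kappa\mathfrak a$. The nonlocal term in $\mathcal L\phi$ hence has the $H$-component $\theta\mathfrak a|U_r|\xi+r^{-2}\mathfrak a\,((1-\theta)\Lambda h+\theta\kappa Dh)$. Using $D\ln|U_r|=\theta-(n+1)X$ in the local terms, we arrive at
\begin{equation}\label{xi}
 r^2(\xi_t+V_H(t))=\mathcal M_\ell\xi:=D^2\xi+cD\xi-(\Lambda-n+1+b)\xi+\sigma C_\ell^iI_\ell\xi+(1-\sigma)C_\ell^oO_\ell\xi,
\end{equation}
where $V_H$ is bounded and vanishes unless $\ell=1$, and where
\begin{align*}
 c&:=n-2+2\theta-(n+2)X, & C^i_\ell&:=(1-\theta)\Lambda-\theta(\ell+n-2)\kappa,\\
 b&:=n-2+\kappa(\theta-X), & C^o_\ell&:=(1-\theta)\Lambda+\theta\ell\kappa .
\end{align*}
We have $b=\sigma C_1^i+(1-\sigma)C_1^o$, in agreement with $\mathcal L\partial_iU=0$. For later use we fix $k:=\frac72+\theta<N$ and observe that
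\begin{equation}\label{inf}
 k^2+ck-(\Lambda-n+1+b)\to(k-1)(k-4-\theta)-\Lambda<0\qquad\mbox{as }r\to\infty .
\end{equation}
{\it Step 2: The case $\ell\ge2$.} Let $\mathcal N^+$ be $\mathcal M_\ell$ with $C_\ell^i$ replaced by $|C_\ell^i|$. Since
\[
 \Lambda-n+1+b=\sigma(\Lambda-1-\kappa)+(1-\sigma)(\Lambda-1+\theta\kappa),
\]
the inequality $\mathcal N^+1<0$ follows from
\[
 \epsilon_\ell|C_\ell^i|<\Lambda-1-\kappa\qquad\mbox{and}\qquad C_\ell^o<\Lambda-1+\theta\kappa .
\]
The second of these is equivalent to $\kappa<\ell+n-1$, which is true. The first holds if $C_\ell^i\ge0$, because $\theta\Lambda>1$ and $\theta(\ell+n-2)>1$. Finally, $C_\ell^i=\theta(\ell+n-2)((n-2)\ell-\kappa)$ can be negative only if $n=3$ and $\ell\in\{2,3\}$, and then $\epsilon_\ell|C_\ell^i|\le\frac{27}{20}<\frac32\le\Lambda-1-\kappa$.

For $Z_1:=r^{-1}+r^k$, the nonlocal terms in $\mathcal N^+Z_1$ are $O(1)$ as $r\to0$ and $O(r^{k-n'})$ as $r\to\infty$. As $c(0)\ge1$, this and (\ref{inf}) show that $\mathcal N^+Z_1<0$ near $0$ and near $\infty$. So Lemma \ref{lem_max} applies with $Z:=1+\eps Z_1$ for small $\eps>0$, and $\xi\equiv0$.

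\smallskip\noindent
{\it Step 3: The case $\ell=1$; removing the translations.} Now $I:=I_1$ and $O:=O_1$ are averages, and we pass to
\[
 P:=\xi-I\xi,\qquad Q:=O\xi-I\xi,
\]
which obey the same bound as $\xi$. Differentiation gives
\begin{equation}\label{PQ}
 D\xi=DP+nYP,\qquad DQ=nXQ-NP,\qquad Q=\frac N{(1-\sigma)^n}\int_r^\infty(1-\sigma)^nP\,\frac{ds}s,
\end{equation}
the last formula following from the second because $(1-\sigma)^nQ\to0$ at infinity. In these variables $\mathcal M_1\xi=D^2\xi+cD\xi-bP+(1-\sigma)C_1^oQ$. Let $\varpi:=r^{-2}D(\sigma^n)=nYr^{-2}\sigma^n$, so that $D\ln\varpi=nY-X-2$. Comparing the coefficients of $D\xi$, $P$ and $Q$ by means of (\ref{PQ}), one verifies that
\[
 \varpi\,\mathcal M_1\xi=D(\varpi\Sigma)-(n-2)\sigma\varpi Q,\qquad
 \Sigma:=D\xi-(1-\theta+X)P+\Big(1-\theta+\frac Xn\Big)Q .
\]
We multiply (\ref{xi}) by $\varpi$ and integrate over $(0,r)$ against $\frac{ds}s$. There is no contribution from the origin: after an integration by parts, a cut-off at distance $\eps$ produces an error $O(\eps^{N-2-\theta})$. Thus
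\[
 r^2\big((I\xi)_t+V_H\big)=nY\Sigma-(n-2)r^2I(r^{-2}\sigma Q).
\]
Subtracting this from (\ref{xi}) eliminates $V_H$ and leaves
\begin{equation}\label{Peq}
\begin{split}
 r^2P_t={}&D^2P+cDP-\big(b+2nY(1+X)\big)P\\
 &-(1-\theta)(1-\sigma)(2+X)\,Q+(n-2)r^2I(r^{-2}\sigma Q).
\end{split}
\end{equation}
By (\ref{PQ}), $Q$ is obtained from $P$ through a positive kernel. We may hence take for $\mathcal N^+$ the right-hand side of (\ref{Peq}) with the minus sign in its second line replaced by a plus sign.

\smallskip\noindent
{\it Step 4: An explicit supersolution.} For $j\in\{2,3\}$, the positive functions
\[
 Q_j:=r^2X^{-j},\qquad P_j:=\frac1N\big((n-j)X+jn'-2\big)Q_j
\]
are related as in (\ref{PQ}), and $r^2I(r^{-2}\sigma Q_j)=\frac n{n+1-j}\sigma Q_j$. Using $DQ_j=(2-jY)Q_j$ we compute $N\,\mathcal N^+P_j=T_jQ_j$ with
\begin{align*}
 T_2={}&-2N\theta+Y\big\{n(1-\theta)(2+X)-n(n-2)X(1+X)-2\theta(2n-n')\big\},\\
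 T_3={}&N(2X-1-3\theta)\\
 &+Y\big\{n(1-\theta)(2+X)-(n-3)(2n-n')X-(1+3\theta)(3n-4n'-(n-2)X)\big\}.
\end{align*}
Therefore $N\,\mathcal N^+(P_2+\theta P_3)=(XT_2+\theta T_3)Q_3$, where
\begin{align*}
 XT_2+\theta T_3={}&-N\theta(1+3\theta)\\
 &-Y\big\{n(n-2)X^2(X+1-\theta)+n'(1+7\theta-12\theta^2)-X(1+\theta-4\theta^2)\big\}.
\end{align*}
The last bracket is positive, because $X<n'$ and $0<1+\theta-4\theta^2\le1+7\theta-12\theta^2$ for $\theta\le\frac12$. So $\mathcal N^+(P_2+\theta P_3)$ is negative, and it tends to $-\infty$ as $r\to0$, where $P_3\simeq Q_3\simeq r^{-1-3\theta}$.

On the other hand, $\mathcal N^+r^k$ is bounded near $0$. It is negative near $\infty$ by (\ref{inf}), its nonlocal terms being $O(r^{k-n'})$. Hence Lemma \ref{lem_max} applies to (\ref{Peq}) with $Z:=P_2+\theta P_3+\eps r^k$ for small $\eps>0$. We obtain $P\equiv0$, so that $\xi$ is independent of $r$ by (\ref{PQ}). Together with Step 2 this proves the lemma.
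\qed

\subsection{Coordinates following the aggregate along the boundary}
Let $u_0$ be as in (\ref{dataB}), and set
\[
 \rho:=\lambda_0^{\frac1{n+1}},\qquad K:=\rho^{-\frac12},\qquad\eta:=\delta^{\frac12}+\rho^{\frac14}.
\]
In the rest of this section $\delta$ and $\rho$ are small. Constants may depend on $\Omega$, $f$, $x_0$ and $M$, but not on $\delta$, $\rho$ or $u_\star$.

For $a\in\pO$ near $x_0$, let $e_1(a),\dots,e_{n-1}(a)$ be a smooth orthonormal tangent frame. On a half ball $B_{\rho_0}^+:=B_{\rho_0}\cap\{x_n\ge0\}$ of fixed radius we use the Fermi coordinates
\[
 \Xi_a(x):=\pi-x_n\nu(\pi),\qquad\pi:=\exp^{\pO}_a\Big(\sum_{i<n}x_ie_i(a)\Big).
\]
The matrix $A:=(\Xi_a'^{\,T}\Xi_a')^{-1}$ satisfies $A_{in}=\delta_{in}$. We extend $A$ and $\jmath:=|\det\Xi_a'|$ evenly in $x_n$. They are then Lipschitz, with $A={\rm Id}+O(|x|)$ and $\jmath=1+O(|x|)$. Let $\hu$ and $\hv$ be the even extensions of $\jmath\cdot(u\circ\Xi_a)$ and $v\circ\Xi_a$, let $\ou(r,t)$ be the mean of $\hu$ over $\partial B_r$, and put
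\[
 \phi:=(\hu-\ou){\bf 1}_{\overline{B_{4\rho}}},\qquad w:=\int_0^rs^{n-1}\ou\,ds,\qquad J:=rw_r-\Phi(w).
\]
Since $u>0$, the condition $w(\lambda,t)=W(1)$ determines a scale $\lambda$ which is continuous in $(a,t)$ wherever it exists. We let $a=a(t)$ be a maximally extended solution of
\begin{equation}\label{a}
 a'=\sum_{i<n}V_ie_i(a),\qquad a(0)=x_0,\qquad\mbox{where}\quad V:=\lambda^{-2}\int_{B_\lambda}x\,\hu\,dx .
\end{equation}
It exists by Peano's theorem, and $V_n=0$ by symmetry. All the above quantities are henceforth evaluated at $a=a(t)$, and we write $R=R(x,t):=|x|+\lambda(t)$. Our aim is to propagate the bounds
\begin{align}
 &\lambda\le3\rho,\qquad u\le M+2\quad\mbox{in }\Omega\setminus\Xi_{a(t)}(B^+_{2\rho}),\label{B1}\\
 &|J|\le\eta\quad\mbox{for }r\le4\rho,\label{B2}\\
 &\tfrac12U_\lambda\le\hu\le2U_\lambda\quad\mbox{in }\overline{B_\lambda},\label{B3}\\
 &|\phi|\le KR^{1-n}.\label{B4}
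\end{align}
At $t=0$ we have $\hu=(1+\delta)(1+O(|x|))U_{\lambda_0}+O(1)$, and hence
\begin{equation}\label{t0}
 w=(1+\delta)W\Big(\frac r{\lambda_0}\Big)+O(r),\quad|J|\le C(\delta+r),\quad|\phi|\le CR^{1-n},\quad|\nabla\hu|\le CR^{-n-1},
\end{equation}
where we used that $\lambda(0)/\lambda_0\to1$ as $\delta,\rho\to0$. So (\ref{B1})-(\ref{B4}) initially hold with strict inequalities. {\it In the next three lemmas we assume that they hold on $[0,t^*]$, where $t^*\le\rho^3$ and $t^*<\tm$.}

We shall use the following standard facts (\cite[Chapter III]{LSU}, \cite{Kr}). If $z$ is a bounded weak solution of $z_t=\nabla\cdot(A\nabla z+F)$ in a cylinder, with $A$ uniformly elliptic and Lipschitz in $x$ and with $F$ bounded, then on smaller cylinders $z$ is controlled in a H\"older space and $\nabla z$ in every $L^q$, $q<\infty$. This holds up to the initial time for Lipschitz data. For the H\"older estimate it suffices that $F$ be bounded in $L^\infty_tL^q_x$ with $q>n$, or in $L^q$ with $q>n+2$.

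\begin{lem}\label{lem_eq}
We have $w\le w_c+C\eta$ for $r\le4\rho$, $|V|\le CK$, and
\begin{equation}\label{glob}
 u\le C(|x-a|+\lambda)^{-n},\qquad|\nabla v|\le C(|x-a|+\lambda)^{1-n}\qquad\mbox{in }\Omega .
\end{equation}
In $B_{4\rho}$, with $p:=-wx/r^n$ and $k:=\nabla\hv-p$,
\begin{equation}\label{hueq}
 \hu_t=\Delta\hu-\nabla\cdot\big(\ou G(p)+F_0+F_1\big),\qquad F_1:=\phi G(p)+\hu\big(G(p+k)-G(p)-V\big),
\end{equation}
where
\begin{equation}\label{F}
 |k-\K\phi|\le CR^{2-n},\qquad|F_0|\le C(\hu+r|\nabla\hu|),\qquad|F_1|\le CKR^{-n}(R/r)^{1-\theta}.
\end{equation}
Moreover, for $s\le4\rho$ and each interval $\mathcal T\subset[0,t^*]$ of length at most $s^2$,
\begin{equation}\label{E}
 w_t=\frac{J_r}r+E\qquad\mbox{with}\qquad\|E\|_{L^4((s/2,s)\times\mathcal T)}\le CKs^{-\frac14}.
\end{equation}
\end{lem}
\proof
From $0\le r^n\ou=\Phi(w)+J$ and (\ref{B2}) we get $w\le w_c+C\eta$ and $\ou\le Cr^{-n}$. As $K\rho\le1$, the bound for $u$ follows from this, (\ref{B1}), (\ref{B3}) and (\ref{B4}). The bound for $\nabla v$ follows by splitting (\ref{green}) at $|y-x|=\frac12(|x-a|+\lambda)$ and using mass conservation in the outer part. Since $\hu$ may be replaced by $\phi$ in (\ref{a}), also $|V|\le CK$.

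Let $q>n$. By (\ref{glob}) and local elliptic estimates for the Neumann problem, the $L^q$ mean of $\nabla^2\hv$ over $B_{R/2}(x)\cap B_{\rho_0}$ is at most $CR^{-n}$. As $-\nabla\cdot(\jmath A\nabla\hv)=\hu-\mu\jmath$, and as $\hu$ is bounded outside $B_{4\rho}$, we can write $-\Delta\hv=\hu{\bf 1}_{B_{4\rho}}+\Sigma$ in $B_{\rho_0}$, where the corresponding means of $\Sigma$ are at most $CR^{1-n}$. H\"older's inequality and a dyadic summation, which converges since $n\ge3$, give $|\K\Sigma|\le CR^{2-n}$. Likewise $|\K\phi|\le CKR^{2-n}$. The field $\nabla\hv-\K(\hu{\bf 1}_{B_{4\rho}}+\Sigma)$ is harmonic and bounded in $L^1(B_{\rho_0})$, hence bounded in $B_{4\rho}$. This proves the first estimate in (\ref{F}), and $|k|\le CKR^{2-n}$.

In $B_{\rho_0}^+$, a change of variables gives
\[
 \hu_t=\nabla\cdot(A\nabla\hu-\hu\,\mathfrak b),\qquad
 \mathfrak b:=A\nabla\ln\jmath+(\Xi_a')^{-1}\big(g(\nabla v)-\partial_t\Xi_{a(t)}\big).
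\]
The flux through $\{x_n=0\}$ vanishes, because $\nabla u$, $\nabla v$ and $\partial_t\Xi_{a(t)}$ are tangential there. So the reflected equation holds weakly in $B_{\rho_0}$. In $B_{8\rho}$ we have
\[
 \mathfrak b=G(\nabla\hv)-V+O\big(1+r|\nabla\hv|^\theta+r|V|\big)=G(\nabla\hv)-V+O(1),\qquad|\mathfrak b|\le\frac CR,
\]
which yields (\ref{hueq}) and the bound for $F_0$. By (\ref{B3}) and the monotonicity of $w$ we have $|p|\simeq rR^{-n}$, so that (\ref{G1}) gives the bound for $F_1$.

Integrating (\ref{hueq}) over $B_r$, we obtain the equation in (\ref{E}), with $-r^{1-n}E$ being the spherical mean of $(F_0+F_1)\cdot\frac xr$. Where $r\simeq s$ we have $\hu\le Cs^{-n}$, $|\mathfrak b|\le\frac Cs$ and $|F_1|\le CKs^{-n}$. The rescaled gradient estimate and (\ref{t0}) bound the $L^4$ norm of $\nabla\hu$ over $(B_s\setminus B_{s/2})\times\mathcal T$ by $Cs^{-n-1+\frac{n+2}4}$, and (\ref{E}) follows.
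\qed

\subsection{Improving the outer and the radial bounds}
We first show that (\ref{B1}) and (\ref{B2}) are in fact strict. For the latter we use that $J$ obeys a maximum principle, up to errors which are summable over all scales.

\begin{lem}\label{lem_rad}
If $\delta$ and $\rho$ are sufficiently small, then on $[0,t^*]$ we have $\lambda<2\rho$, $u\le M+1$ outside $\Xi_{a(t)}(B_{2\rho}^+)$, and $|J|\le\frac\eta2$ for $r\le4\rho$.
\end{lem}
\proof
Since $|a-x_0|\le CK\rho^3$, (\ref{glob}) gives $u\le C\rho^{-n}$ and $|g(\nabla v)|\le\frac C\rho$ outside $\Xi_{x_0}(B^+_{\rho/2})$. We choose $2n+1$ cut-off functions which are radial in the chart $\Xi_{x_0}$, vanish on $\Xi_{x_0}(B^+_{\rho/2})$ and equal $1$ outside $\Xi_{x_0}(B^+_\rho)$, each being $1$ on the support of the next. They satisfy the Neumann condition, and $u_0\le M+\frac12$ on their supports because $\lambda_0=\rho^{n+1}$. Each application of Lemma \ref{lem_loc} with $d\simeq\rho$ turns a bound $L$ for $u$ into $M+\frac12+C\rho^{1/2}L$. For the last cut-off $\zeta$ we thus obtain $\zeta u\le M+1$.

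Moreover $|\frac d{dt}\io(1-\zeta)u|\le C\rho^{-2}$. Together with (\ref{t0}) this shows that $w=(1+\delta)w_c+O(\rho)$ for $2\rho\le r\le4\rho$. In particular $\lambda<2\rho$, and with some $J_0=C(\delta+\rho)$,
\[
 |J|\le J_0\qquad\mbox{if }2\rho\le r\le4\rho,\quad\mbox{and if }t=0,\ r\le4\rho .
\]
By (\ref{E}), and since $J_t=rw_{rt}+(w^\theta-n)w_t$,
\[
 \mathcal PJ:=J_t-J_{rr}-\frac{w^\theta-n-1}rJ_r=(rE)_r+(w^\theta-n-1)E .
\]
As $w^\theta\le N+C\eta$ and $N\le n+\frac32$, we have $\mathcal Pr^{1/4}=\frac14(n+\frac74-w^\theta)r^{-7/4}\ge\frac1{32}r^{-7/4}$.

Suppose that $\Gamma:=\sup_{r\le4\rho,\,t\le t^*}r^{-1/4}(|J|-J_0)$ is positive. Since $J(0,\cdot)=0$, it is attained at some $(r_0,t_0)$ with $0<r_0<2\rho$ and $t_0>0$. On $(\frac{r_0}2,2r_0)\times((t_0-r_0^2)_+,t_0]$ we write $J=J_1+J_2$, where $\mathcal PJ_1=0$ and $J_2$ vanishes on the parabolic boundary. After rescaling, (\ref{E}) and the maximum estimate for weak solutions (\cite[Section III.7]{LSU}) give $|J_2|\le CKr_0$. For a small fixed $c>0$, the function
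\[
 J_0+\Gamma r^{\frac14}-c\,\Gamma r_0^{\frac14}\Big(2-\frac r{r_0}\Big)\Big(\frac{2r}{r_0}-1\Big)\frac{t-t_0+r_0^2}{r_0^2}
\]
is a supersolution which dominates $|J_1|$ on the parabolic boundary, also when the latter meets $\{t=0\}$. Evaluation at $(r_0,t_0)$ yields $c\,\Gamma r_0^{1/4}\le CKr_0$, so that $\Gamma\le CK\rho^{3/4}$. In any case, therefore, $|J|\le C(\delta+\rho^{1/2})\le\frac\eta2$.
\qed

\subsection{Improving the bound on the asymmetry}
Since $K\to\infty$ as $\rho\to0$, the curvature of $\pO$ and the difference $g-G$ are negligible on the scale of (\ref{B4}). This is what allows us to use Lemma \ref{lem_liou}.

\begin{lem}\label{lem_nonrad}
There is $\delta_0>0$ such that if $\delta<\delta_0$ and $\rho<\delta_0$, then the inequalities in (\ref{B3}) and (\ref{B4}) are strict on $[0,t^*]$.
\end{lem}
\proof
Otherwise there are $\delta_j,\rho_j\to0$ and corresponding solutions satisfying (\ref{B1})-(\ref{B4}) on $[0,t_j]$, with equality in (\ref{B3}) or (\ref{B4}) at some $(x_j,t_j)$. By Lemma \ref{lem_rad}, $|x_j|<2\rho_j$ and $R_j:=R(x_j,t_j)<4\rho_j$, so that $K_jR_j\to0$. In the variables $y:=x/R_j$ and $s:=(t-t_j)/R_j^2\in[-s_j,0]$, where $s_j:=t_j/R_j^2$, we consider
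\[
 u_j:=R_j^n\hu,\qquad w_j:=w,\qquad\lambda_j:=\frac\lambda{R_j},\qquad\phi_j:=\frac{R_j^{n-1}}{K_j}\phi,\qquad F_{i,j}:=\frac{R_j^n}{K_j}F_i\quad(i=0,1).
\]
The points $y_j:=x_j/R_j$ have distance at least $\frac12$ from the boundary of the rescaled ball $B_{4\rho_j/R_j}$. We pass to subsequences freely, and assume that $y_j\to y_\infty$ and $\lambda_j(0)\to\lambda_\infty=1-|y_\infty|$.

\smallskip\noindent
{\it Step 1: The radial part becomes stationary.} We have $Dw_j=\Phi(w_j)+O(\eta_j)$ and $w_j(\lambda_j(s),s)=W(1)$. Hence
\begin{equation}\label{wW}
 w_j(r,s)-W\big(r/\lambda_j(s)\big)\to0\qquad\mbox{uniformly}.
\end{equation}
Indeed, for $r/\lambda_j$ in compact subsets of $(0,\infty)$ this is continuous dependence for an ODE, and elsewhere it follows from monotonicity and $0\le w_j\le w_c+C\eta_j$. By (\ref{E}), for $\varphi\in C_0^\infty((0,1))$,
\[
 \Big|\int\big(w_j(r,s)-w_j(r,0)\big)\varphi\,dr\Big|\le C(\varphi)(1+|s|)(\eta_j+K_jR_j)\to0 .
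\]
As $W$ is strictly increasing, it follows that $\lambda_j(s)\to\lambda_\infty$ uniformly for bounded $s$.

If $\lambda_\infty>0$, then the $u_j$ and the rescaled drifts are locally bounded, so that the $u_j$ are locally equicontinuous, by (\ref{t0}) also up to $s=-s_j$. Their nonradial parts $K_jR_j\phi_j$ tend to zero. Hence $u_j\to U_{\lambda_\infty}$ locally uniformly. This excludes equality in (\ref{B3}), for in that case $\lambda_\infty\ge\frac12$. We may thus assume that $|\phi_j(y_j,0)|=1$.

\smallskip\noindent
{\it Step 2: Compactness of $\phi_j$.} Here ``locally'' refers to compact sets, which are to avoid $y=0$ if $\lambda_\infty=0$. Subtracting from (\ref{hueq}) its spherical mean gives
\[
 \partial_s\phi_j=\Delta\phi_j-\nabla\cdot\widetilde F_j,
\]
where $\widetilde F_j$ arises from $F_{0,j}+F_{1,j}$ by removing the spherical mean of the radial component. By (\ref{F}), locally $|F_{1,j}|\le C(1+|y|^{\theta-1})$, which lies in $L^q_{loc}$ for some $q>n$. Also $|F_{0,j}|\le CK_j^{-1}(u_j+|y||\nabla u_j|)\to0$ in $L^q_{loc}$ for all $q<\infty$. By (\ref{t0}), $|\phi_j|\le CK_j^{-1}(|y|+\lambda_j)^{1-n}$ at $s=-s_j$. So up to an error tending to zero locally uniformly, the $\phi_j$ are locally equicontinuous and vanish at $s=-s_j$.

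In particular $s_j$ is bounded away from zero. Thus $R_j\le C\rho_j^{3/2}$, and the rescaled balls exhaust $\R^n$. Extending $\phi_j$ by zero to $s<-s_j$, we obtain a continuous locally uniform limit $\phi_\infty$ for $s\le0$. It has vanishing spherical means and satisfies
\begin{equation}\label{touch}
 |\phi_\infty|\le(|y|+\lambda_\infty)^{1-n},\qquad\mbox{with equality at }(y_\infty,0).
\end{equation}
{\it Step 3: The case $\lambda_\infty=0$.} Away from $y=0$, (\ref{wW}) gives $w_j\to w_c$, and hence $u_j\to0$ because $r^n\ou=\Phi(w)+J$. Therefore $F_{1,j}\to-N\phi_\infty y/|y|^2$, so that
\[
 \partial_s\phi_\infty=\Delta\phi_\infty+N\,\nabla\cdot\Big(\phi_\infty\frac y{|y|^2}\Big)\qquad\mbox{for }y\ne0 .
\]
Applied to $|y|^{1-n}$, the right-hand side gives $(n-1-N)|y|^{-n-1}<0$. Thus $|y|^{1-n}$ is a strict supersolution, which contradicts (\ref{touch}).

\smallskip\noindent
{\it Step 4: The case $\lambda_\infty>0$.} By (\ref{F}), (\ref{a}) and dominated convergence,
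\[
 R_j^{n-1}p\to\K U_{\lambda_\infty},\qquad\frac{R_j^{n-1}k}{K_jR_j}\to\K\phi_\infty,\qquad
 \frac V{K_j}\to V_\infty:=\lambda_\infty^{-2}\int_{B_{\lambda_\infty}}y\,\phi_\infty\,dy .
\]
Since $K_jR_j\to0$ and $G$ is smooth away from the origin, it follows that
\[
 F_{1,j}\to\phi_\infty G(\K U_{\lambda_\infty})+U_{\lambda_\infty}G'(\K U_{\lambda_\infty})\K\phi_\infty-U_{\lambda_\infty}V_\infty
\]
for $y\ne0$, and hence in $L^1_{loc}$. The radial component of this field has vanishing spherical means. After a rescaling which makes $\lambda_\infty=1$, we thus have $\partial_s\phi_\infty=\mathcal L\phi_\infty+V_\infty\cdot\nabla U$. By Lemma \ref{lem_liou}, $\phi_\infty=z(s)\cdot\nabla U$ with a bounded function $z$, and then
\[
 z'=V_\infty=-c\,z,\qquad c:=-\frac1n\int_{B_1}y\cdot\nabla U\,dy>0 .
\]
The only solution bounded on $(-\infty,0]$ is $z\equiv0$. This again contradicts (\ref{touch}).
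\qed

\subsection{Conclusion. Proof of Theorem \ref{theoB}}
We can now apply the moment argument to the spherical means.

\medskip
\proofof{Theorem \ref{theoB}}
Let $\delta$ and $\rho$ be so small that Lemmas \ref{lem_rad} and \ref{lem_nonrad} apply, and suppose that $\tm>\rho^3$. As long as (\ref{B1})-(\ref{B4}) hold, these lemmas show that they hold strictly. Moreover $|a-x_0|\le C\rho^{5/2}$ and $\lambda<2\rho$, so that the solution of (\ref{a}) can be continued. By continuity, (\ref{B1})-(\ref{B4}) and hence (\ref{E}) are valid on $[0,\rho^3]$. H\"older's inequality turns (\ref{E}) into
\[
 \int_0^t\!\int_{s/2}^s|E|\le C\rho^{-\frac12}(t+s^2).
\]
Since $\rho^3/\lambda_0=\rho^{2-n}\to\infty$ as $\rho\to0$, (\ref{t0}) gives $w(\rho^3,0)\ge(1+\frac\delta2)w_c$ once $\rho$ is small in terms of $\delta$. For all sufficiently small $\rho$ this contradicts Lemma \ref{lem_mom}. Hence $\tm\le\rho^3=\lambda_0^{3/(n+1)}$.

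Finally, $\io U_{\lambda_0}(\cdot-x_0)\to\frac{m_c}2$ as $\lambda_0\to0$. Given $m>\frac{m_c}2$, we take $M:=\frac m{|\Omega|}+1$, choose $\delta$ and then $\lambda_0$ small, and let $u_\star$ be the positive constant for which $\io u_0=m$. All functions sufficiently close to $u_0$ in $W^{1,\infty}(\Omega)$ are again of the form (\ref{dataB}).
\qed

\section{Boundedness for small mass when $\alpha=\as$. Proof of Proposition \ref{prop_small}}
Here it suffices to apply Duhamel's formula on the natural time scale of the solution.

\medskip
\proofof{Proposition \ref{prop_small}}
Let $m:=\io u_0$, $T<\tm$ and $L:=\max\{1,\sup_{t\le T}\|u(\cdot,t)\|_{L^\infty(\Omega)}\}$. By (\ref{green}) we have $|\nabla v|\le Cm^{\frac1n}L^{1-\frac1n}$, and hence $|g(\nabla v)|\le C(1+m^{\frac\theta n}L^{\frac1n})$ on $[0,T]$. We use Duhamel's formula on $((t-\tau)_+,t)$ with $\tau:=L^{-2/n}$. By (\ref{heat}) and the $L^1$-$L^\infty$ estimate for the Neumann heat semigroup,
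\[
 L\le1+\|u_0\|_{L^\infty(\Omega)}+C\big(m+m^{\frac\theta n}\big)L+CL^{1-\frac1n},
\]
where $C$ depends only on $\Omega$ and $f$. If $C(m+m^{\frac\theta n})\le\frac12$, this bounds $L$ independently of $T$, and Proposition \ref{prop_loc} shows that $\tm=\infty$.
\qed

\end{document}
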